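# Strong solutions of reflected SDEs with square-integrable drift in $H^{3/2}$ domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baur and Grothaus constructed weak solutions of a reflected SDE with $C^1$ diffusion matrix, $C^2$ boundary and drift in $L^p_{\rm loc}$, where $p\ge2$ and $p>d/2$. We prove strong existence, and pathwise uniqueness in a natural class, when the drift is only in $L^2_{\rm loc}$, the dispersion matrix is in $H^1_{\rm loc}$, and the boundary is Lipschitz with normal in $H^{1/2}_{\rm loc}$. For $d\ge3$ these assumptions are supercritical, and no smallness is required. The result holds at every starting point satisfying an explicit integral condition. That condition fails only on a set of capacity zero.

## 1. Results

### Setting

Let $d\ge2$, let $\Omega\subset\mathbb R^d$ be open, and let $E\subset\overline\Omega$ be relatively open. Near each point of $\Gamma=E\cap\partial\Omega$, assume that $\Omega$ is the region above a Lipschitz graph. Write $\nu$ for the outward normal and $S$ for surface measure. "Locally" means on compact subsets of $E$, hence up to $\Gamma$.

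Let $\sigma:E\to\mathbb R^{d\times m}$, $\varrho:E\to(0,\infty)$ and $\beta:E\to\mathbb R^d$ be Borel. Put $A=\sigma\sigma^\top$ and $b=\varrho^{-1}\operatorname{div}(\varrho A)$. We always assume:

**(H$_0$)** $\sigma,A^{-1},\varrho,1/\varrho$ are locally bounded, and $A,\varrho\in W^{1,1}_{\rm loc}$.

We study
$$
Y_t=x+\sqrt2\int_0^t\sigma(Y_s)\,dW_s+\int_0^t(b+\beta)(Y_s)\,ds-\int_0^t(\varrho A\nu)(Y_s)\,d\ell_s. \tag{1}
$$
Here $Y$ is continuous, adapted and $E$-valued, and boundary values are traces. The process $\ell$ is continuous, adapted and nondecreasing, with $\ell_0=0$. The measure $d\ell$ is carried by $\{t:Y_t\in\Gamma\}$ and does not charge $\{t:Y_t\in N\}$ when $S(N)=0$.

Let $\mathcal E$ be the closure in $L^2(E,\varrho\,dy)$ of $\int A\nabla u\cdot\nabla v\,\varrho\,dy$ on $\mathrm{Lip}_c(E)$. It is a regular, strongly local Dirichlet form. Put $G(r)=r^{2-d}$ if $d\ge3$, and $G(r)=1+\log^+(1/r)$ if $d=2$.

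### Previous results

Baur and Grothaus [BG] take $\beta=0$ and assume:

**(BG)** $A\in C^1(\overline\Omega)$ is strictly elliptic. The density $\varrho\in C(\overline\Omega)$ is a.e. positive, $\sqrt\varrho\in H^1_{\rm loc}(\overline\Omega)$, and $\nabla\varrho/\varrho\in L^p_{\rm loc}(\{\varrho>0\})$ with $p\ge2$, $p>d/2$. The boundary is $C^2$ on an open part $\Gamma_2$ whose complement has capacity zero. The form is conservative.

They obtain a *weak* solution from every point of $E=(\Omega\cup\Gamma_2)\cap\{\varrho>0\}$. Other pointwise weak results are in [FT, ST]. The best results on *strong* solutions that I know are the following.

* **Singular drift with reflection.** Yang and Zhang [YZ] treat bounded drift in $C^3$ domains. Wang [W] treats normal reflection at a $C^{2,1}$ boundary. In the autonomous case he needs, among other conditions, the drift and $\nabla\sigma$ in $L^p_{\rm loc}$ with $p>d$.
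* **Rough boundaries.** For reflecting Brownian motion in $d\ge3$, Bass and Burdzy [BB] prove pathwise uniqueness in $C^{1+\gamma}$ domains with $\gamma>1/2$. Planar domains with Lipschitz constant below one are treated in [BBC].
* **No boundary.** After the subcritical theory of [KR], the critical space $L^d$ was reached in [K2, RZ]. Kinzebulatov and Madou [KM] allow drifts with a small form bound. Luo and Zhao [LZ] allow small form bounds on both the drift and $\nabla\sigma$. These conditions are all subcritical or critical under scaling.

### New results

We first extend the theorem of [BG] to (H$_0$). This step uses standard methods.

**Theorem 1.** There is a diffusion $(X,P_x)_{x\in E}$ associated with $\mathcal E$, with absolutely continuous transition function, whose lifetime $\zeta$ is its exit time from all compact subsets of $E$. For every $x\in E$, on an extension of the probability space, $X$ solves (1) with $\beta=0$ on $[0,\zeta)$. The drift integral is understood as $\lim_{s\downarrow0}\int_s^t$. It converges absolutely if $|b(y)|G(|x-y|)$ is integrable near $x$, in particular if $b\in L^p_{\rm loc}$ with $p>d/2$.

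For $p\ge2$ consider:

**(H$_p$)** $\nabla\sigma,\nabla\varrho,\beta\in L^p_{\rm loc}$, and $\nu\in W^{1-1/p,p}_{\rm loc}(\Gamma)$.

A *chart at $x$* is a bi-Lipschitz map $\Psi$ from a relatively compact neighbourhood of $x$ in $E$ onto a set $D\cap B_{R'}(0)$, with $\Psi(x)=0$. For $x\in\Gamma$ we take $D=\{z_d\ge0\}$ and require that $\Gamma$ correspond to $\{z_d=0\}$. For interior $x$ we take $D=\mathbb R^d$ and $\Psi(y)=y-x$. Under (H$_2$) there are charts of class $H^2$ (Lemma 5). In such a chart put
$$g=|\nabla\sigma|+|\nabla\varrho|+|\beta|+|\nabla^2\Psi|.$$

Set $q=2$ if $p=2$, and $q=p(d-2)/(d-p)$ if $2<p<d$. We say that $f$ satisfies (T$_p$) at $x$ if, for some $r_0>0$,
$$
\int_0^{r_0}\Theta_p(f;x,r)^q\,\frac{dr}r<\infty,\qquad
\Theta_p(f;x,r)=\Big(r^{p-d}\int_{E\cap B_r(x)}|f|^p\Big)^{1/p}.
$$
By Fubini's theorem, (T$_2$) says that $|f(y)|^2G(|x-y|)$ is integrable near $x$. Call $x$ **tame** if $\beta$ satisfies (T$_2$) at $x$, and $g$ satisfies (T$_p$) at $x$ for some $H^2$ chart and some $p\in\{2\}\cup(2,d)$.

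Fix relatively compact open sets $O_n\uparrow E$. For a path $\omega$ put
$$
\zeta_n(\omega)=n\wedge\inf\Big\{t:\ \omega_t\notin O_n\ \text{ or }\int_0^t|\beta(\omega_s)|^2ds\ge n\Big\}.
$$
An *$n$-solution* solves (1) up to $\zeta_n$ and is constant afterwards. It is **admissible** if its law is absolutely continuous with respect to the $P_x$-law of $X_{\cdot\wedge\zeta_n}$. An admissible solution is a process on $[0,\lim_n\zeta_n)$ that gives an admissible $n$-solution when stopped at each $\zeta_n$.

**Theorem 2 (main theorem).** Assume (H$_0$) and (H$_2$).

(a) From every tame point, (1) has an admissible strong solution, and pathwise uniqueness holds among admissible solutions. If $\beta=0$, this solution has law $P_x$, and it is global when $\mathcal E$ is conservative.

(b) The points that are not tame form a set of capacity zero. Under (H$_p$), this set has Hausdorff dimension at most $d-p$ if $p\le d$, and is empty if $p>d$.

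(c) Let $d\ge3$ and $\beta=0$. If $g$ belongs near $x$ to a Lorentz space $L^{d,s}$ with $s<\infty$, then $x$ is tame. In particular, under (H$_d$) every point is tame.

In the following cases the uniqueness class can be described without reference to $P_x$.

**Corollary 3.**

(i) Assume (BG), and let $\sigma$ be locally Lipschitz, for example $\sigma=\sqrt A$. The solution of [BG] is strong from every tame $x$, in particular whenever $|\nabla\varrho(y)|^2G(|x-y|)$ is integrable near $x$. It is then pathwise unique among all solutions with $\int_s^t|b(Y_u)|^2du<\infty$ for all $0<s<t$. If $p>d$ or $p=d\ge3$, this holds for every $x\in E$.

(ii) Let $\Omega$ be a bounded Lipschitz domain with $\nu\in H^{1/2}(\partial\Omega)$. Reflecting Brownian motion is a strong solution from every interior point and quasi-every boundary point. This holds from every point if $d\geq3$ and $\nu\in W^{1-1/d,d}$, or if $\nu$ has a modulus of continuity $\omega$ with $\int_0^1\omega(r)^2r^{-2}dr<\infty$. If $\Omega$ is also $C^{1+\gamma}$ for some $\gamma>0$, then pathwise uniqueness from these points holds among all solutions.

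(iii) Let $\beta\in L^2_{\rm loc}(\mathbb R^d)$ satisfy (T$_2$) at $x$. Then $dY=\beta(Y)dt+\sqrt2\,dW$, $Y_0=x$, has a strong solution until $|Y_t|$ or $\int_0^t|\beta(Y_s)|^2ds$ explodes. It is pathwise unique among solutions for which that integral is finite.

Part (ii) contains the theorem of [BB] for bounded domains, and its strong existence statement allows discontinuous normals. Part (iii) covers, for $d\ge3$, drifts $e_1\sum_i2^{-i}|y-y_i|^{-\alpha}$ with $(y_i)$ dense and $1<\alpha<d/2$. These are not form-bounded on any open set. Section 7 discusses the limits of the theorem.

### Method

We use a Zvonkin transform [Z], with the Neumann and Dirichlet conditions of the harmonic coordinates in [BB], and a maximal-function estimate as in [CD]. Under (H$_2$) such a transform need not be Lipschitz. We therefore solve a *truncated* nonlinear equation at each scale. Its solution is a valid transform on a quasi-open set, which we call a patch.

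Countably many patches cover $E$ up to capacity zero, so solutions cannot separate at a positive time. Near time zero, each change of scale costs a fixed factor in the distance between two solutions, while the ratio of consecutive scales can be chosen as large as we wish.

## 2. The weak solution

A *model diffusion* on $D$ is the diffusion of a form $\int A^\circ\nabla u\cdot\nabla v\,\varrho^\circ dz$, with domain $H^1(D)$, in $L^2(\varrho^\circ dz)$. Here $A^\circ$ is symmetric positive definite, and $A^\circ,(A^\circ)^{-1},\varrho^\circ,1/\varrho^\circ$ are bounded and measurable. By Nash–Moser–Aronson theory (see [St]), it is a conservative Feller and strong Feller diffusion. Its kernel is continuous and satisfies
$$p_t(y,z)\le Ct^{-d/2}e^{-|y-z|^2/(Ct)}, \tag{2}$$
where $C$ depends only on $d$ and the coefficient bounds.

**Proof of Theorem 1.** Transport $\mathcal E$ by a chart, and extend the coefficients by $I$ and $1$. This gives a model diffusion. Pulled back and killed on leaving an open subset $O$ of the chart, it is associated with the part of $\mathcal E$ on $O$. Killed semigroups of this kind are strong Feller [Chu]. On an overlap of two charts they agree a.e., hence everywhere.

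Patching these processes [CP] gives a diffusion $X$, defined from every point until it leaves all compact sets. The Hunt process of $\mathcal E$ has the same killed processes from quasi-every point, so $X$ is associated with $\mathcal E$. The law of $X_t$ is absolutely continuous: apply the Markov property at a time $s<t$, on the event that the first chart has not been left, and let $s\downarrow0$. If $\tau$ is the exit time from a small neighbourhood $O$ of $x$, then (2) gives
$$E_x\int_0^{1\wedge\tau}|f(X_t)|\,dt\le C\int_O|f(y)|G(|x-y|)\,dy. \tag{3}$$

Let $f$ be smooth with compact support in $E$, and put $Lf=A:\nabla^2f+b\cdot\nabla f$. The Gauss–Green formula for $W^{1,1}$ fields gives, for $v\in\mathrm{Lip}_c(E)$,
$$\mathcal E(f,v)=-\int v\,Lf\,\varrho\,dy+\int_\Gamma v\,\varrho A\nu\cdot\nabla f\,dS.$$
The Radon measures $|Lf|\,dy$ and $S$ charge no set of capacity zero; for $S$ this follows from the trace inequality. Let $\ell$ be the additive functional with Revuz measure $S$. Apply Fukushima's decomposition [FOT, §§5.2, 5.4] to cut-off coordinate functions. It shows that, from quasi-every point,
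$$M_t=X_t-X_0-\int_0^tb(X)\,ds+\int_0^t\varrho A\nu(X)\,d\ell$$
is a local martingale on $[0,\zeta)$ with bracket $2\int_0^tA(X)\,ds$.

Now let $x$ be arbitrary. By absolute continuity and the Markov property, the same holds for the increments after any time $s>0$. The Revuz formula for the killed process shows that $d\ell$ ignores $S$-null sets and, with (2), that
$$E_x\int_s^t1_{\{u<\tau\}}\,d\ell_u\le C\int_s^tu^{-1/2}du.$$
So $\ell$ extends continuously to time zero. So does $M$, by Doob's inequality and the boundedness of $A$ on $O$. The remaining term $\int_s^tb(X)\,du$ therefore converges as $s\downarrow0$. The criterion for absolute convergence follows from (3).

Finally, take an independent Brownian motion $B$ in $\mathbb R^m$. Put $dW=2^{-1/2}\sigma^\top A^{-1}dM+(I-\sigma^\top A^{-1}\sigma)\,dB$ before $\zeta$, and $dW=dB$ afterwards. By Lévy's theorem $W$ is a Brownian motion, and $dM=\sqrt2\,\sigma\,dW$. ∎

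From now on assume (H$_2$). We identify $H^1_{\rm loc}$ functions with Borel quasi-continuous versions. Their restrictions to $\Gamma$ are their traces.

**Lemma 4.** Let $Y$ be an admissible $n$-solution from any point. Each of the following holds almost surely on all compact intervals $I\subset(0,\zeta_n]$.

1. If $f\in L^1_{\rm loc}$, then $\int_I|f(Y)|\,dt<\infty$. The integral vanishes if $f=0$ a.e.
2. A given set of capacity zero is not visited.
3. If $f\in H^1_{\rm loc}$, then $f(Y)$ is continuous. If $f_j\to f$ in $H^1_{\rm loc}$, then $f_j(Y)\to f(Y)$ uniformly along a subsequence.
4. Itô's formula holds for $f(Y)$ with $f\in H^2_{\rm loc}$. While $Y$ stays in a compact part of an $H^2$ chart, it also holds for $H^2_{\rm loc}$ functions of the semimartingale $\Psi(Y)$.

*Proof.* For $X$ started at quasi-every point, 1–3 are standard [FOT, §§4.2, 5.1]. Absolute continuity and the Markov property extend them to every starting point, at positive times. Admissibility transfers them to $Y$.

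For 4, take smooth $f_j\to f$ in $H^2_{\rm loc}$. Pass to a subsequence for which $\sum_j|\nabla^2(f_j-f)|\in L^1_{\rm loc}$ and 3 applies to $f_j$ and $\nabla f_j$. The second-order term converges by 1. All other terms converge because $f_j(Y)$ and $\nabla f_j(Y)$ converge uniformly. Bi-Lipschitz maps preserve $L^1$, $H^1$ and sets of capacity zero. Hence 1–3, and then the same argument, apply to $\Psi(Y)$. ∎

## 3. Charts and tame points

**Lemma 5.** At each $x\in\Gamma$ there is a chart, with domain $V$, such that for $p\ge2$ and $\mathsf w\in\{1,G\}$,
$$
\int_V|\nabla^2\Psi|^p\,\mathsf w(|y-x|)\,dy\le C\iint\frac{|\nu(y)-\nu(z)|^p}{|y-z|^{d+p-2}}\,\mathsf w(|x-y|+|x-z|)\,S(dy)S(dz). \tag{4}
$$
The double integral is over a small neighbourhood of $x$ in $\Gamma$.

*Proof.* We use the classical mollified flattening of Nečas and Dahlberg–Kenig–Stein. Let $x=0$, and let $\Gamma$ be the graph of $\varphi$. Choose a mollifier $\phi$ supported in the unit ball of $\mathbb R^{d-1}$, and put
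$$\Phi(z',t)=\big(z',\ (1+\operatorname{Lip}\varphi)\,t+\phi_t*\varphi(z')\big).$$
Then $\Phi$ is Lipschitz and $\partial_t\Phi_d\ge1$. So $\Psi=\Phi^{-1}$ is a chart, and $|\nabla^2\Psi|\le C|\nabla^2\Phi|\circ\Psi$.

Each second derivative of $\Phi_d$ has the form $t^{-1}\tilde\phi_t*\nabla\varphi$, with $\tilde\phi$ smooth, supported in the unit ball and of mean zero. By Jensen's inequality,
$$|\nabla^2\Phi(z',t)|^p\le Ct^{-p-2(d-1)}\iint_{B_t(z')^2}|\nabla\varphi(v)-\nabla\varphi(v')|^p\,dv\,dv'.$$
For fixed $v,v'$, only $t\ge|v-v'|/2$ contributes. The contributing $z'$ have measure at most $Ct^{d-1}$ and satisfy $|v|+|v'|\le4|(z',t)|$. Integrating in $(z',t)$ gives (4), since differences of $\nabla\varphi$ and of $\nu$ are comparable. ∎

**Proof of Theorem 2(b) and (c).** A boundary chart can be recentred at any boundary point in its domain. So it suffices to consider countably many functions $g$. Under (H$_p$) they belong to $L^p$, by Lemma 5.

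The Newtonian or logarithmic potential of the integrable function $g^2$ is finite outside a set of capacity zero. Thus $g$, and with it $\beta$, satisfies (T$_2$) quasi-everywhere.

By Hölder's inequality $\Theta_2\le C\Theta_p$. If $p>d$, then $\Theta_p\le Cr^{1-d/p}$ at every point. If $p\le d$ and $d-p<s<d$, the Vitali covering lemma gives $\int_{B_r(x)}g^p=O(r^s)$ for $\mathcal H^s$-a.e. $x$. At such points $\Theta_p$ decays like a power of $r$, so (T$_2$) holds. This proves (b).

For (c), choose $p\in(2,d)$ so close to $d$ that $q\ge s$. Let $g^*$ be the decreasing rearrangement of $g$, and put $t=|B_r|$. Then $\Theta_p^p\le Ct^{p/d-1}\int_0^t(g^*)^p$. Since $p<d$, Hardy's inequality gives $\int\Theta_p^q\,dr/r\le C\|g\|_{L^{d,q}}^q<\infty$. ∎

## 4. A truncated Zvonkin transform

In Sections 4 and 5, fix a point $x_0$, an $H^2$ chart $\Psi$ at $x_0$, and $p\in\{2\}\cup(2,d)$ such that $g\in L^p$ on the chart. Constants may depend on these data, but never on the scale $r$. If $D=\mathbb R^d$, omit all boundary terms and boundary conditions.

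### Flattening and rescaling

Choose $R$ with $2R<R'$. Let $\chi\in C_c^\infty(B_{2R})$ equal $1$ near $\overline{B_R}$, and put $O=\Psi^{-1}(D\cap B_R)$. On $D$ define
$$
\hat\sigma=\chi\cdot(\nabla\Psi\,\sigma)\circ\Psi^{-1},\qquad
\hat b=\chi\cdot\big(\nabla\Psi(b+\beta)+A:\nabla^2\Psi\big)\circ\Psi^{-1},\qquad
\hat a=\hat\sigma\hat\sigma^\top .
$$
Then $\hat\sigma$ is bounded. The function $|\nabla\hat\sigma|+|\hat b|$ lies in $L^p(D)$ and is at most $Cg\circ\Psi^{-1}$ on $B_R$.

The function $\Psi_d\in H^2$ vanishes on $\Gamma$, so the trace of its gradient is normal. On almost every vertical line above the graph, $\Psi_d$ is $C^1$ up to the boundary and comparable to the height. Hence $\nabla\Psi_d=-\lambda\nu$ holds $S$-a.e., with $C^{-1}\le\lambda\le C$. It follows that
$$-\nabla\Psi\,A\nu=\lambda^{-1}(\hat a\circ\Psi)\,e_d\quad\text{on }\Gamma\cap\overline O.$$

For $0<r<R$, let $\bar a_r$ be the mean of $\hat a$ over $D\cap B_r$. Choose $\Lambda_r$, an orthogonal matrix times $\bar a_r^{-1/2}$, with $\Lambda_rD=D$. Both $\Lambda_r$ and its inverse are bounded uniformly in $r$. In the half-space case, $\Lambda_r^\top e_d$ is a positive multiple of $e_d$. Put
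$$
\Psi_r=r^{-1}\Lambda_r\Psi,\qquad
\sigma_r(z)=\Lambda_r\hat\sigma(r\Lambda_r^{-1}z),\qquad
b_r(z)=r\Lambda_r\hat b(r\Lambda_r^{-1}z),\qquad a_r=\sigma_r\sigma_r^\top .
$$

Let $Y$ be admissible, and put $Z_t=\Psi_r(Y_{r^2t})$ and $W^r_t=r^{-1}W_{r^2t}$. By Lemma 4, at positive times and while $Y$ stays in $\overline O$,
$$dZ=\sqrt2\,\sigma_r(Z)\,dW^r+b_r(Z)\,dt+a_r(Z)e_d\,dK. \tag{5}$$
Here $K$ is continuous and nondecreasing. The measure $dK$ is carried by $\{Z_d=0\}$ and ignores surface-null sets.

### Weighted estimates

Let $w(z)=\exp(-\kappa\sqrt{1+|z|^2})$ and $\|f\|_j=\|wf\|_{W^{j,p}(D)}$. The constant $\kappa\in(0,1)$ is independent of $r$, and is chosen small enough for (6) and Lemma 8 below. Put
$$\eta(r)=\|\nabla\sigma_r\|_0+\|b_r\|_0+\|a_r-I\|_1.$$

Consider $u-\Delta u=f$ in $D$, with either $\partial_du=f'$ or $u=0$ on $\partial D$. In the second case put $f'=0$. This problem is uniquely solvable in the weighted space, and
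$$\|u\|_2\le C(\|f\|_0+\|f'\|_1). \tag{6}$$
For $w=1$ this is classical [K1, Chs. 8–9]. Conjugation by $w$ adds lower-order terms of size $O(\kappa)$. It preserves the form of the boundary conditions, because $\partial_dw=0$ on $\partial D$. So (6) holds for small $\kappa$.

Let $M$ now denote the Hardy–Littlewood maximal operator, and put $\mathcal Mf=C_*w^{-1}M(wf)$. Scalar functions on $D$ inside $\mathcal M$ are extended evenly. For a sufficiently large $C_*\ge1$, every $f\in W^{1,p}_{\rm loc}(\mathbb R^d)$ satisfies
$$|f(y)-f(z)|\le|y-z|\big(Hf(y)+Hf(z)\big),\qquad Hf=|f|+\mathcal M|\nabla f|, \tag{7}$$
for all $y,z$ outside a null set. For $|y-z|\ge1$ this is trivial. For $|y-z|<1$ it is the usual pointwise Sobolev inequality [H], since $w$ varies by a bounded factor on balls of radius $2$. We also use that $M$ is bounded on $L^p$ and on $W^{1,p}$ [Ki].

### The transform

Let $\pi$ be the radial retraction of $d\times d$ matrices onto the Frobenius ball of radius $\delta$. It is $1$-Lipschitz. For a vector field $v$ write $(\nabla v)_{ij}=\partial_jv_i$, and put
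$$T=\pi(a_r-I),\qquad J_v=I+\pi(\nabla v).$$

**Lemma 6.** There is $\delta\in(0,\frac14]$ such that, for every $r\in(0,R)$, the system
$$
\begin{cases}
u-\Delta u=T:\nabla^2u+J_ub_r&\text{in }D,\\
\partial_du_i=-(J_uTe_d)_i\ \ (i<d),\qquad u_d=0&\text{on }\partial D
\end{cases} \tag{8}
$$
has a solution $u:D\to\mathbb R^d$ with $\|u\|_2\le C\eta(r)$.

*Proof.* Replace $u$ by $v$ on the right-hand sides, and let $\mathcal Sv$ solve the resulting linear problem. Since $|T|\le\delta$, $|J_v|\le C$ and $|\nabla J_v|\le|\nabla^2v|$, estimate (6) gives
$$\|\mathcal Sv\|_2\le C'\big(\delta\|v\|_2+\eta(r)\big),$$
with $C'$ independent of $\delta\le\frac14$. Choose $\delta\le1/(2C')$. Then $\mathcal S$ preserves the ball $\|v\|_2\le2C'\eta(r)$. This ball is convex, and is compact and metrizable in the weak topology.

If $v_j\rightharpoonup v$ in the ball, Rellich's theorem gives $J_{v_j}\to J_v$ boundedly and locally in measure. The data of the linear problem therefore converge weakly, and $\mathcal Sv_j\rightharpoonup\mathcal Sv$. The Schauder–Tychonoff theorem gives a fixed point. ∎

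Fix such a solution for each $r$, and define
$$
F(z)=z+u(z),\qquad\Sigma=J_u\sigma_r,\qquad h_r=|a_r-I|+Hu,\qquad k_r=\mathcal M|\nabla\Sigma|.
$$
The bounds on $M$ give
$$\|h_r\|_1+\|k_r\|_0\le C\eta(r). \tag{9}$$
The **patch** at scale $r$ is
$$U_r=\{y\in O:\ h_r(\Psi_r(y))<\delta\}.$$
It equals $\{f>0\}$ for the quasi-continuous function $f=(R-|\Psi|)^+(\delta-h_r\circ\Psi_r)^+\in D(\mathcal E)$. Also put $\psi_r=r^{-2}(k_r\circ\Psi_r)^2$ on $\overline O$.

**Lemma 7 (stability in a patch).** Let $Y,Y'$ be admissible $n$-solutions on one filtered space, driven by the same $W$. Their starting point need not be $x_0$. Put $\Delta_t=Y_t-Y'_t$ and $\zeta^*=\zeta_n(Y)\wedge\zeta_n(Y')$. For $t_0>0$ let
$$\rho=\zeta^*\wedge\inf\{t\ge t_0:\ Y_t\notin U_r\text{ or }Y'_t\notin U_r\}.$$
On the event $\{t_0<\zeta^*;\ Y_{t_0},Y'_{t_0}\in U_r\}$ we have, for $t\ge t_0$,
$$
\mathbb E\Big[|\Delta_{t\wedge\rho}|^2\exp\Big(-C_0\int_{t_0}^{t\wedge\rho}\big(r^{-2}+\psi_r(Y)+\psi_r(Y')\big)ds\Big)\,\Big|\,\mathcal F_{t_0}\Big]\le C_0|\Delta_{t_0}|^2. \tag{10}
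$$
The constant $C_0\geq1$ is independent of $r,t_0,t$. In particular, almost surely on this event, $\Delta_{t_0}=0$ implies $\Delta=0$ on $[t_0,\rho]$.

*Proof.* Work with the rescaled processes $Z,Z'$ on the corresponding time interval. There $h_r(Z),h_r(Z')\le\delta$.

Extend $u_1,\dots,u_{d-1}$ evenly and $u_d$ oddly. Applying (7) to a point and its mirror image gives $|u_d(z)|\le2z_dh_r(z)$ a.e. Also $|\nabla u|\le h_r$ a.e. These bounds and (7) give
$$
|\nabla u(Z)|\le\delta,\quad|a_r(Z)-I|\le\delta,\quad|u_d(Z)|\le2\delta Z_d,\quad|u(Z)-u(Z')|\le2\delta|Z-Z'|,
$$
and likewise for $Z'$. By Lemma 4 these inequalities hold at almost every time, and then by continuity at every time in the interval. Consequently $\xi=F(Z)-F(Z')$ satisfies
$$\tfrac12|Z-Z'|\le|\xi|\le\tfrac32|Z-Z'|.$$
Moreover $F_d(Z)\ge0$, with equality when $Z_d=0$, and likewise for $Z'$.

The truncations are inactive along both paths. So (8) gives, at almost every time,
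$$a_r:\nabla^2F+\nabla F\,b_r=u,\qquad\nabla F\,\sigma_r=\Sigma.$$
For $dK$-almost every time it gives
$$(\nabla F\,a_re_d)_i=\partial_du_i+(J_uTe_d)_i=0\quad(i<d),$$
while $(\nabla F\,a_re_d)_d\ge1-2\delta-\delta^2>0$. Itô's formula and (5) now yield
$$dF(Z)=\sqrt2\,\Sigma(Z)\,dW^r+u(Z)\,dt+e_d\,d\bar K,$$
where $\bar K$ is nondecreasing and grows only when $F_d(Z)=0$. The same holds for $Z'$. Hence $\xi_d\,(d\bar K-d\bar K')\le0$.

Apply (7) to the bounded function $\Sigma$. We obtain, for a local martingale $N$,
$$d|\xi|^2\le dN+C\big(1+k_r(Z)^2+k_r(Z')^2\big)|\xi|^2dt.$$
The coefficient is integrable in time by Lemma 4. Therefore $|\xi|^2\exp\big(-C\int(1+k_r(Z)^2+k_r(Z')^2)\,dt\big)$ is a nonnegative local supermartingale, hence a supermartingale. Undoing the scaling gives (10), because $r|\xi|$ and $|\Delta|$ are comparable uniformly in $r$. ∎

## 5. The process stays in patches at small times

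**Lemma 8.** Consider model diffusions $Z^\circ$ started at $0$, with common coefficient bounds. If $\kappa$ is small enough, then for every $\theta\in(0,1)$,
$$
P\Big(\sup_{\theta^2\le t\le1}|h(Z^\circ_t)|\ge\delta\Big)\le C_\theta\|h\|_1^q,\qquad
\mathbb E\int_{\theta^2}^1k(Z_t^\circ)^2dt\le C_\theta\|k\|_0^2.
$$

*Proof.* The second bound follows from (2) and Hölder's inequality.

For the first, let $C_{1,p}$ denote the $W^{1,p}(\mathbb R^d)$ capacity. Let $Q$ be a unit lattice cube, and let $B\subset3Q\cap D$ be relatively open, with hitting time $\tau_B$. The function $z\mapsto E_ze^{-\tau_B}$ is a.e. the $1$-potential of a measure $\mu_B$ on $\overline B$. The mass of $\mu_B$ is the capacity of $B$ for the model [FOT, §§2.2, 4.2], which is at most $C\,C_{1,2}(B)$. The Markov property at time $\theta^2/2$ and (2) give
$$
\begin{aligned}
P(Z^\circ\text{ visits }B\text{ during }[\theta^2,1])
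&\le e\int\!\!\int_0^\infty e^{-t}p_{t+\theta^2/2}(0,z)\,dt\,\mu_B(dz)\\
&\le C_\theta\,e^{-c\operatorname{dist}(0,Q)}\,C_{1,2}(B),
\end{aligned}
$$
with $c>0$ independent of $\theta$. By outer regularity the resulting bound holds for all Borel $B\subset Q\cap D$.

For $2<p<d$ and sets of bounded diameter, $C_{1,2}(B)^{d-p}\le C\,C_{1,p}(B)^{d-2}$ [AH, Theorem 5.5.1]. Thus $C_{1,2}(B)\le C\,C_{1,p}(B)^{q/p}$, which is trivially true for $p=2$ as well. Taking $B=Q\cap\{|h|\ge\delta\}$, we get
$$C_{1,2}(B)\le C\|h\|_{W^{1,p}(3Q\cap D)}^q\le Ce^{q\kappa\operatorname{dist}(0,Q)}\|h\|_1^q.$$
Choose $\kappa<c/q$ and sum over $Q$. ∎

**Lemma 9.** Suppose that $g$ satisfies (T$_p$) at $x_0$. Let $\theta$ be a negative integer power of $2$. Put $r_j=\theta^j$ and $t_j=r_j^2$, for those $j$ with $r_j<R$. Let $\tau$ be the exit time from $O$. Then $P_{x_0}$-almost surely, for all large $j$,
$$X_t\in U_{r_j}\quad\text{for all }t\in[t_{j+1},t_j]. \tag{11}$$
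Moreover,
$$E_{x_0}\int_{t_{j+1}\wedge\tau}^{t_j\wedge\tau}\psi_{r_j}(X_t)\,dt\longrightarrow0. \tag{12}$$

*Proof.* Put $\Theta(r)=\big(r^{p-d}\int_{D\cap B_r}(|\nabla\hat\sigma|+|\hat b|)^p\big)^{1/p}$. By (T$_p$), $\sum_{i\ge0}\Theta(2^{-i})^q<\infty$. Since $p\le d$, the function $\Theta$ is bounded on $[1,\infty)$.

Let $Q_l=\Lambda_r(D\cap B_{2^l})$. The mean of $a_r$ on $Q_0$ is $I$. Scaling, Poincaré's inequality and telescoping of the means give
$$
\big\||\nabla\sigma_r|+|b_r|+|\nabla a_r|+|a_r-I|\big\|_{L^p(Q_l)}\le C\,2^{ld/p}\sum_{i=0}^l\Theta(2^ir).
$$
On $Q_l\setminus Q_{l-1}$ we have $w\le e^{-c2^l}$. Hence $\eta(r)\le C\sum_{i\ge0}2^{-i}\Theta(2^ir)$. Young's inequality for sequences yields
$$\sum_j\eta(r_j)^q<\infty.$$

Until $X$ leaves $O$, the process $\Psi_r(X_{r^2t})$ agrees in law with a model diffusion started at $0$. Its coefficient bounds are independent of $r$. By Lemma 8 and (9), the probability that $t_j<\tau$ and (11) fails is at most $C_\theta\eta(r_j)^q$. The expectation in (12) is at most $C_\theta\eta(r_j)^2$. Since $\tau>0$ a.s., the Borel–Cantelli lemma completes the proof. ∎

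## 6. Proof of Theorem 2(a)

Let $x$ be tame, and take $n$ with $x\in O_n$. Let $Y,Y'$ be admissible $n$-solutions from $x$, driven by the same $W$. We use the notation $\Delta,\zeta^*$ of Lemma 7.

**Step 1: countably many patches cover $E$ up to capacity zero.** Consider all patches constructed with $p=2$, at all centres and scales. Each is $\{f>0\}$ for some $f\in D(\mathcal E)$. Since $D(\mathcal E)$ is separable, this family of functions has a countable dense subfamily $(f_i)$. Put $U^i=\{f_i>0\}$ and $B=E\setminus\bigcup_iU^i$.

Every $f$ in the family is a quasi-everywhere limit of a sequence drawn from the $f_i$. So every patch meets $B$ in a set of capacity zero. Such a set is not visited at positive times, from any starting point.

Suppose $g$ satisfies (T$_2$) at $y$. By (11), $P_y$-almost surely $X_t\notin B$ for all sufficiently small $t>0$. Thus $y$ is not regular for $B$. By Section 3 this applies to quasi-every $y$.

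The points of a Borel set that are not regular for it form a semipolar set [BlG, II.3.3]. For a symmetric process, semipolar sets have capacity zero [FOT, Theorems 4.1.3 and 4.2.1]. Hence $B$ has capacity zero.

**Step 2: solutions do not separate at positive times.** Fix a rational $s>0$. On $\{s<\zeta^*,\ \Delta_s=0\}$ put $\tau_0=\inf\{t\ge s:\Delta_t\ne0\}$, and suppose that $\tau_0<\zeta^*$.

By Step 1 and Lemma 4, $Y_{\tau_0}=Y'_{\tau_0}\in U^i$ for some $i$. The processes $f_i(Y)$ and $f_i(Y')$ are continuous. So both paths stay in $U^i$ on an open time interval around $\tau_0$. Choose a rational $t_0\in[s,\tau_0]$ in that interval.

The last assertion of Lemma 7 holds simultaneously for all $i$ and all rational $t_0$. It shows that $\Delta$ vanishes on an interval extending beyond $\tau_0$, a contradiction. Thus, almost surely,
$$\Delta_s=0\ \Longrightarrow\ \Delta=0\text{ on }[s,\zeta^*]. \tag{13}$$

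**Step 3: solutions do not separate at time zero.** Take $x_0=x$, with the chart and exponent for which (T$_p$) holds. Put $C_1=C_0e^{C_0}$. Since $C_0$ does not depend on $\theta$, we can choose $\theta$ in Lemma 9 with
$$eC_1\theta<1.$$

Let $\mathcal G_j\in\mathcal F_{t_j}$ be the event that $t_j<\zeta^*$, both paths stay in $O$ up to time $t_j$, and both satisfy (11). Put
$$I_j=1_{\mathcal G_j}\int_{t_{j+1}}^{t_j}\big(\psi_{r_j}(Y)+\psi_{r_j}(Y')\big)\,dt.$$
Almost sure statements and convergence in probability are preserved under an absolutely continuous change of law. Applying this to each path separately, we obtain:

* Almost surely, $\mathcal G_j$ occurs for all large $j$, by (11).
* For fixed $i$, $N^{-1}\sum_{j=i}^{N-1}I_j\to0$ in probability as $N\to\infty$. Indeed, by (12) the corresponding averages for $X$ tend to zero in $L^1(P_x)$.
* $P(|\Delta_{t_N}|^2\le\theta^N)\to1$, by (2) and $t_N=\theta^{2N}$.

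Since $t_j-t_{j+1}\le r_j^2$, estimate (10) gives
$$\mathbb E\big[1_{\mathcal G_j}e^{-C_0I_j}|\Delta_{t_j}|^2\,\big|\,\mathcal F_{t_{j+1}}\big]\le C_1|\Delta_{t_{j+1}}|^2.$$
Fix $i$, and apply this successively for $j=i,\dots,N-1$. We obtain
$$
\mathbb E\Big[|\Delta_{t_i}|^2\,1_{\{|\Delta_{t_N}|^2\le\theta^N\}}\prod_{j=i}^{N-1}1_{\mathcal G_j}e^{-C_0I_j}\Big]\le(C_1\theta)^N.
$$
Let $\mathcal H_N=\{|\Delta_{t_N}|^2\le\theta^N,\ C_0\sum_{j=i}^{N-1}I_j\le N\}$. Then $P(\mathcal H_N)\to1$, and
$$\mathbb E\Big[|\Delta_{t_i}|^2;\ \mathcal H_N\cap\bigcap_{j\ge i}\mathcal G_j\Big]\le(eC_1\theta)^N\longrightarrow0.$$
So $\Delta_{t_i}=0$ almost surely on $\bigcap_{j\ge i}\mathcal G_j$. Hence, almost surely, $\Delta_{t_i}=0$ for all large $i$.

By (13), $Y=Y'$ on $[0,\zeta^*]$, and therefore $\zeta_n(Y)=\zeta_n(Y')$. The two reflection terms in (1) then agree. Taking total variations and using $|\varrho A\nu|>0$ gives $\ell=\ell'$.

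**Step 4: strong existence.** By (T$_2$) for $\beta$, estimate (3) and the proof of Lemma 4, $\int_0^t|\beta(X)|^2ds<\infty$ for all $t<\zeta$, $P_x$-almost surely. The process $\vartheta=2^{-1/2}\sigma^\top A^{-1}\beta(X)$ has bounded $\int_0^{\zeta_n}|\vartheta|^2ds$. Girsanov's theorem therefore turns the solution of Theorem 1 into an admissible $n$-solution.

The conditions on $\ell$ and admissibility depend only on the law of $(Y,\ell)$. So they are preserved by the Yamada–Watanabe coupling. Weak existence and pathwise uniqueness in this class thus imply strong existence and uniqueness in law [Ku]. By uniqueness, the strong $n$-solutions are consistent in $n$, and together they define the required solution.

If $\beta=0$, its law is $P_x$. If in addition $\mathcal E$ is conservative, absolute continuity and the Markov property give $P_x(\zeta<\infty)\le P_x(\zeta\le s)$ for every $s>0$. The right side tends to $0$ as $s\downarrow0$. ∎

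## 7. Consequences and limits

**Proof of Corollary 3.**

(i) On $E=(\Omega\cup\Gamma_2)\cap\{\varrho>0\}$, both (H$_0$) and (H$_p$) hold. In a $C^2$ chart, $g\le C+|\nabla\varrho|$.

The part on $E$ of the form in [BG] is $\mathcal E$, and their semigroup $P^{BG}_t$ is strong Feller on $E$. For $f\in C_c(E)$, absolute continuity gives $P_{t+s}f=P_sP_t^{BG}f$. Letting $s\downarrow0$ shows that their process is $X$. It remains to show that every solution $Y$ in the stated class has law $P_x$.

Consider the reference equation with $\varrho\equiv1$. It has locally bounded drift, a $C^1$ elliptic diffusion matrix, and a $C^1$ reflection field on a $C^2$ boundary. It is unique in law up to its lifetime, by [SV] and localization. Its marginals are absolutely continuous by Theorem 1.

By Girsanov's theorem, solutions of (1) from a point $y$ with $\int_0^t|b|^2ds<\infty$ therefore have a unique law, and their marginals are absolutely continuous. If $g$ satisfies (T$_2$) at $y$, that law is $P_y$, by (3) and Lemma 4.

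Apply this conditionally at time $s>0$. The law of $Y_{2s}$ is absolutely continuous, so (T$_2$) holds at $Y_{2s}$ almost surely. Conditionally on $\mathcal F_{2s}$, the subsequent path then has law $P_{Y_{2s}}$. Letting $s\downarrow0$ and using the strong Feller property shows that $Y$ has law $P_x$.

(ii) Take $\sigma=I/\sqrt2$, $\varrho=1$ and $\beta=0$. Then $g=0$ in interior charts, and Theorem 2 applies. If $\nu$ has modulus $\omega$, the right side of (4) with $p=2$ and $\mathsf w=G$ is at most
$$C\int_0^1\omega(r)^2r^{-2}dr\int_{\partial\Omega}G(|x-y|)\,S(dy)<\infty.$$
So every point is tame.

In $C^{1+\gamma}$ domains all solutions have the same law ([BH, Theorem 4.2]; see [BB, Remark 3.8]). The reflection term is $\int1_\Gamma(Y)\,dY$, so it is determined by $Y$. Hence every solution satisfies our condition on $\ell$ and is admissible.

(iii) Take $E=\mathbb R^d$, $\sigma=I$ and $\varrho=1$. Every solution with finite $\int|\beta(Y)|^2ds$ is admissible, by Girsanov's theorem. ∎

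**An exceptional set is necessary, and $s=\infty$ fails in Theorem 2(c).** The following example is of Tanaka type. Let $d\ge3$, $E=\mathbb R^d$, $\varrho=1$, $\beta=0$, $m=d^2$, and
$$\sigma(y)=|y|^{-1}(y_1I,\dots,y_dI),\qquad\sigma(0)=(I,0,\dots,0).$$
Then $A=I$ and $|\nabla\sigma|=c/|y|\in L^{d,\infty}\cap L^2_{\rm loc}$. Every solution $Y$ from $0$ is $\sqrt2$ times a Brownian motion, and is therefore admissible. Since $\sigma$ is odd away from $0$, the process $-Y$ solves the same equation with the same $W$. So pathwise uniqueness fails. There is no strong solution either, because strong existence and uniqueness in law imply pathwise uniqueness [Ch].

**The exponent 2.** For each $\gamma<1/2$, [BB, Theorem 4.1] gives a driftless reflected equation in a half-space of $\mathbb R^3$, with $|\nabla\sigma|\le Cy_3^{\gamma-1}$, for which pathwise uniqueness fails. These examples reach $\sigma\in W^{1,p}_{\rm loc}$ for any given $p<2$. This indicates that (H$_2$) is the natural endpoint.

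**What is not claimed.** Uniqueness in Theorem 2 holds within a class of solutions, as it does in [RZ, LZ]. We do not treat time-dependent coefficients or construct flows. We also do not recover the every-point results of [KM, LZ] for small form bounds. I do not know whether strong solvability can fail at a non-tame point in the setting of Corollary 3(i).
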